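\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\title[The Euler-Poisson equations for cold ions]{On the Euler-Poisson equations for cold ions: finite time blowup from arbitrarily small periodic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\dd{\mathrm{d}}
\def\pa{\partial}
\def\L{\mathcal{L}}
\def\K{\mathcal{K}}
\def\A{\mathcal{A}}
\def\Xh{\widehat X}
\def\ch{\widehat c}
\def\sh{\widehat s}
\def\nh{\widehat n}
\def\phih{\widehat\phi}
\def\Zt{\widetilde Z}
\def\Yl{Y_{\rm loc}}
\def\Zl{Z_{\rm loc}}

\begin{document}

\begin{abstract}
We study the 1D pressureless Euler-Poisson equations for ions, in which the background charge is the Boltzmann electron density and depends nonlocally on the solution. Two regimes are understood: (1) data at a definite distance from equilibrium can blow up; and (2) if damping is added, small data are globally regular. Whether small data are globally regular without damping has remained open.

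We answer this question negatively in the periodic setting. For every period and every Sobolev norm, there are smooth data arbitrarily close to the constant state whose density becomes infinite in finite time. The proof uses the piecewise comparison principles of critical threshold theory to turn the absence of blowup into a Lipschitz bound that is uniform in time. We then show that a small standing wave makes the plasma frequency vary from particle to particle, and that the resulting phase mixing violates this bound.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
We consider the Euler-Poisson system for cold ions,
\begin{equation}\label{eq:EP}
\begin{cases}
\,\pa_t\rho+\pa_x(\rho u)=0,\qquad x\in\T_L=\R/L\mathbb Z,\quad t\geq0,\\
\,\pa_tu+u\,\pa_xu=-\pa_x\phi,\\
\,-\pa_x^2\phi=\rho-e^\phi,
\end{cases}
\end{equation}
with initial data $(\rho_0,u_0)$. The unknowns $\rho$ and $u$ are the density and velocity of the ions, and $e^\phi$ is the density of the electrons. The pair $(\rho,u)=(1,0)$ is an equilibrium. We ask whether all smooth data close enough to it generate global smooth solutions.

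\subsection{Prescribed background states}
Suppose that $e^\phi$ is replaced by a given background $c$. For $c\equiv1$, the solution is global if and only if $(\pa_xu_0)^2<2\rho_0-1$ everywhere \cite{ELT}. This \emph{critical threshold} leaves a whole neighborhood of the equilibrium on the regular side.

When the coefficients vary, each characteristic carries a planar oscillator whose coefficients are known only through upper and lower bounds. Thresholds were obtained by phase plane analysis in \cite{BLT}, and in \cite{CKKT} by means of Lyapunov functions that go back to \cite{BL}. Luan, Tan and Wu \cite{LTW} unified the two methods. They split the phase plane into regions, compare in each region with the least favorable \emph{localized system}, and join the resulting curves into invariant regions. Their subcritical region closes up only if alignment or damping outweighs the oscillation of the background.

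Without damping, small data can blow up if the background is a fixed nonconstant function of $x$ \cite{R}. A related phenomenon occurs for radial solutions in several dimensions \cite{CS}. In both problems the particles obey decoupled ordinary differential equations.

\subsection{The cold ion system}
In \eqref{eq:EP} the background is constant at equilibrium, and it couples all the particles. Local well-posedness is proved in \cite{LLS}. Liu \cite{L} showed that blowup occurs if $\pa_xu_0\leq-\sqrt{2\rho_0}$ at some point. Bae, Choi and Kwon \cite{BCK} found a second criterion, in which $\rho_0$ falls somewhere below half of a lower bound for the electron density. The structure of the singularity is studied in \cite{BKK}. These results concern data at a definite distance from equilibrium.

On the other side, Choi, Kim, Koo and Tadmor \cite{CKKT} proved that small data are global when damping is added to \eqref{eq:EP}. Small data are also global for related systems with pressure on the whole space, where dispersive decay is available \cite{GP,GHZ}. To the best of our knowledge, the small data problem for the undamped system \eqref{eq:EP} has been open for every period.

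\subsection{Blowup by phase mixing}
The main purpose of this paper is to show that small data global regularity fails for every period. See Theorem \ref{thm:main}.

We apply the idea of \cite{LTW} to a system that has no subcritical region to offer. The supercritical region can still be built piece by piece, and its complement is bounded. Hence a solution that does not blow up has a uniformly Lipschitz flow map. This a priori bound controls the nonlinear terms over long times, and it is also the statement that we contradict.

To reach the contradiction, we compare with a finer localized system, in which the background is frozen at that of a small standing wave. Its particles oscillate with a frequency that depends on their label. A perturbation of amplitude $b$ therefore develops slopes of order $bt$. The difficulty is to show that the nonlocal coupling does not stop this growth before a time $\Lambda/b$ with $\Lambda$ large.

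Wave breaking by phase mixing was discovered by Dawson \cite{D}. The idea that an oscillation can create the required inhomogeneity by itself appears, formally and for a two-species cold plasma, in Sengupta and Kaw \cite{SK}. We also use a Poincar\'e normal form and Krein's definiteness argument for symplectic maps \cite{DK}.

\subsection{Outline of the paper}
Section \ref{sec:results} contains the reformulation and the main theorems. In Section \ref{sec:construction}, we construct the supercritical region, the localized system and the initial data. Section \ref{sec:proof} proves the comparison principle and the main theorems. The properties of standing waves used there are verified in Section \ref{sec:aux}. Section \ref{sec:ext} discusses the scope of the result.

\section{Statements of main results}\label{sec:results}
We assume throughout that
\begin{equation}\label{A1}\tag{A1}
\rho_0,u_0\in C^\infty(\T_L),\qquad \rho_0>0,\qquad \int_{\T_L}\rho_0\,\dd x=L.
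\end{equation}
The data that we construct also have the symmetry
\begin{equation}\label{A2}\tag{A2}
\rho_0\ \text{is even},\qquad u_0\ \text{is odd}.
\end{equation}
Smooth solutions conserve the energy
\[
H=\int_{\T_L}\Big(\tfrac12\rho u^2+\tfrac12(\pa_x\phi)^2+(\phi-1)e^\phi+1\Big)\dd x.
\]
Since $\int e^\phi\,\dd x=L$, the potential vanishes somewhere at each time. Therefore
\begin{equation}\label{eq:cpm}
c_-\leq e^\phi\leq c_+,\qquad c_\pm:=\exp\big(\pm\sqrt{2LH}\big).
\end{equation}

\subsection{Reformulation of the system}
We label the particle starting at $x$ by $q=\int_0^x\rho_0$, and denote its path by $X(q,t)$. A prime stands for the time derivative at fixed $q$. Along the path, set
\[
s=\pa_qX=\frac1\rho,\qquad w=\frac{\pa_xu}{\rho},\qquad c=e^\phi .
\]
Then \eqref{eq:EP} becomes
\begin{equation}\label{S}\tag{S}
\begin{cases}w'=1-cs,\\ s'=w,\end{cases}
\end{equation}
where $c=c[s]$ is determined by the Poisson equation
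\begin{equation}\label{eq:PB}
\pa_q\big(s^{-1}\pa_q\phi\big)=e^\phi s-1.
\end{equation}
Under \eqref{A2}, $X-q$ is odd and $L$-periodic. Integrating the Poisson equation from $x=0$ gives
\begin{equation}\label{eq:X}
X''=-\pa_x\phi(X,t)=q-Q(X,t),\qquad Q(x,t):=\int_0^xe^{\phi(x',t)}\,\dd x'.
\end{equation}

\subsection{Local well-posedness}
The following statement is standard. A short proof is given in Appendix \ref{sec:LWP}.

\begin{theorem}[Local well-posedness]\label{thm:LWP}
Under \eqref{A1}, the system \eqref{eq:EP} has a unique smooth solution with $\rho>0$ on a maximal interval $[0,T_*)$. The symmetry \eqref{A2} is preserved. If $T_*<\infty$, then $\max_x\rho(x,t)\to\infty$ as $t\to T_*^-$.
\end{theorem}

\subsection{Finite time blowup from small data}

\begin{theorem}[Small data blowup]\label{thm:main}
Let $L>0$, $m\geq1$ be an integer, and $\varepsilon>0$. There are data satisfying \eqref{A1}, \eqref{A2} and
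\[
\|\rho_0-1\|_{H^m(\T_L)}+\|u_0\|_{H^{m+1}(\T_L)}<\varepsilon
\]
for which $T_*<\infty$. In particular, the density becomes infinite in finite time.
\end{theorem}

Thus the equilibrium is a limit in $C^\infty$ of data that blow up. No threshold condition, pointwise or involving any finite number of derivatives, can guarantee global regularity in a neighborhood of it.

A solution with period $L/j$ also has period $L$. Hence it suffices to treat the case
\begin{equation}\label{A3}\tag{A3}
L\leq\pi .
\end{equation}
Theorem \ref{thm:main} then follows from a more precise result.

\begin{theorem}[Breaking of standing waves]\label{thm:wave}
Assume \eqref{A3} and fix $m\geq1$. For every small $a>0$, there is a smooth time-periodic solution $(\widehat\rho,\widehat u)$ of \eqref{eq:EP} satisfying \eqref{A1} and \eqref{A2}, with flow map $\Xh$, such that
\[
\|\widehat\rho(\cdot,0)-1\|_{H^m}=O(a),\qquad \widehat u(\cdot,0)=0,
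\]
and the following holds. There are smooth odd periodic functions $Y_0,Y_1$ and a constant $C$ such that, for all small $b>0$, the solution with
\[
X(\cdot,0)=\Xh(\cdot,0)+bY_0,\qquad X'(\cdot,0)=bY_1
\]
blows up at a time $T_*\leq C/b$.
\end{theorem}

From now on we assume \eqref{A1}--\eqref{A3}. We take $a$ and $b$ small enough that $\frac12\leq c_-\leq c_+\leq2$.

\section{Construction of the supercritical region and the data}\label{sec:construction}

\subsection{Supercritical region}
We follow the construction in \cite{CKKT,LTW}, with zero damping. Let $s_*=2/c_-\in[1,4]$, and define the Lyapunov functions
\[
\L^\pm(w,s)=\tfrac12w^2+\tfrac12c_\pm(s^2-s_*^2)-(s-s_*).
\]
They are conserved by the localized systems with $c\equiv c_\pm$. Along \eqref{S},
\begin{equation}\label{eq:Ldot}
(\L^\pm)'=(c_\pm-c)\,sw .
\end{equation}
As long as $s>0$, the function $\L^+$ is nondecreasing in the region $w\geq0$, and $\L^-$ is nondecreasing in the region $w\leq0$. Both vanish at $(0,s_*)$. The supercritical region is
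\[
\Sigma_\sharp=\{w\geq0,\ \L^+>0\}\cup\{w\leq0,\ \L^->0\}.
\]

\begin{proposition}[Uniform Lipschitz bound]\label{prop:box}
There is a universal constant $T_c$ with the following property. Suppose that $|w|<7$ and $s<5$ initially, and that $T_*>T+T_c$. Then
\begin{equation}\label{eq:box}
|w|\leq7,\qquad 0<s\leq5\qquad\text{on }\T_L\times[0,T].
\end{equation}
\end{proposition}

\begin{proof}
Consider a characteristic at the first time when $|w|=7$ or $s=5$. At such a point $\L^\pm\geq1$. We show that $s$ vanishes within a universal time. We use three facts:
\[
w'\leq1;\qquad w'\leq-1\ \text{ if }s\geq s_*;\qquad \L^\pm\leq\tfrac12w^2\ \text{ if }s\leq s_*.
\]

\noindent\textbf{Step 1:} Suppose $w>0$. By \eqref{eq:Ldot}, $\L^+\geq1$ as long as $w\geq0$. Thus $w\geq\sqrt2$ until $s$ reaches $s_*$, and $w'\leq-1$ afterwards. Hence $w$ vanishes within a bounded time, at a bounded height $s_2>s_*$ with $\L^+(0,s_2)\geq1$. Since $c_+s-1\leq7(c_-s-1)$ for $s\geq s_*$, we get $\L^-(0,s_2)\geq\frac17$.

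\noindent\textbf{Step 2:} Suppose $w\leq0$ and $\L^-\geq\frac17$. The second inequality persists as long as $w\leq0$. We have $w'\leq-1$ until $s$ drops to $s_*$, and $w^2\geq\frac27$ afterwards. Hence $w$ stays negative, and $s$ reaches zero within a bounded time.
\end{proof}

\begin{remark}
The corresponding subcritical construction does not close. Its boundary starts at $(0,0)$, reaches $(0,2/c_+)$, and returns to the axis $w=0$ at $s=2/c_--2/c_+$. This is positive unless $c_-=c_+$. Theorem \ref{thm:main} shows that the failure is a feature of the equations and not of the method.
\end{remark}

\subsection{The localized system}
Let $\kappa=2\pi/L\geq2$. The frequencies of \eqref{eq:EP}, linearized at equilibrium, are
\begin{equation}\label{eq:freq}
\omega_j=\frac{j\kappa}{\sqrt{1+j^2\kappa^2}},\qquad \frac2{\sqrt5}\leq\omega_1<\omega_2<\dots<1.
\end{equation}
Quantities attached to the standing wave carry a hat. Freezing the electron density in \eqref{eq:X} at that of the standing wave, and linearizing, gives the localized system
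\begin{equation}\label{Sloc}\tag{$\widehat{\rm S}$}
Y''+\ch(q,t)\,Y=0 .
\end{equation}
This is a separate planar oscillator for each label $q$.

\begin{proposition}[Standing waves]\label{prop:wave}
For small $a>0$, \eqref{S} has a smooth solution that is even in $q$ and in $t$, has mean one in $q$, and has time period $T_0=2\pi/\omega$, with
\[
\sh=1+a\cos(\kappa q)\cos(\omega t)+O(a^2)\ \text{ in }H^m,\qquad \omega=\omega_1+O(a).
\]
The system \eqref{Sloc} has a complex solution $y=p(q,t)e^{i\Omega(q)t}$, where $p$ and $\Omega$ are smooth, $p$ is $T_0$-periodic in $t$, and
\begin{equation}\label{eq:floq}
\bar y\,y'-\bar y'\,y=2i,\qquad 1<\Omega/\omega<\tfrac43 .
\end{equation}
Moreover, $\pa_q\Omega\geq\lambda$ on some interval $I_0\subset(0,L/4)$, for a constant $\lambda>0$.
\end{proposition}

The proof is given in Section \ref{sec:aux}. We now fix $a$ small enough for this proposition and for Proposition \ref{prop:lin} below. We write $\|\cdot\|$ for the $L^2$ norm. The constants in $\lesssim$ and $O(\cdot)$ may depend on $L$ and on the standing wave, but not on the parameters $\ell,K,\Lambda,b$ introduced below.

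For pairs of odd periodic functions, we use the symplectic form and the linear functional
\[
\sigma\big((Y,V),(\tilde Y,\tilde V)\big)=\int_{\T_L}(Y\tilde V-V\tilde Y)\,\dd q,\qquad
\alpha(Z)=\sigma(e(t),Z),\quad e:=(\Xh',\Xh'').
\]

\subsection{The initial data}
Let $I\subset I_0$ be an interval of length $\ell$. Choose $\chi\in C_c^\infty(I)$ with $0\leq\chi\leq1$ and $\int\chi^2\geq\ell/2$. For $K\geq1$, define on $[0,L/2]$
\begin{equation}\label{eq:packet}
\Yl=\operatorname{Re}\big(\chi\,p\,e^{i\Psi}\big),\qquad \Psi=\vartheta+Kq+\Omega(q)t,
\end{equation}
and extend it to an odd periodic function. It solves \eqref{Sloc}. Put $\Zl=(\Yl,\Yl')$. Replacing $\vartheta$ by $\vartheta+\pi$ changes the sign of $\Zl$, so we can choose $\vartheta$ such that
\begin{equation}\label{eq:alpha0}
\alpha(\Zl)=0\quad\text{at }t=0.
\end{equation}
The perturbation in Theorem \ref{thm:wave} is $(Y_0,Y_1)=\Zl(\cdot,0)$.

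On $I$ we have $\pa_q\Psi\geq K+\lambda t$, while the higher derivatives of $\Psi$ are $O(t)$. Two integrations by parts against a function in $H^2$ give the second of the bounds
\begin{equation}\label{eq:decay}
\|\Zl(t)\|\lesssim\sqrt\ell,\qquad \|\Zl(t)\|_{H^{-2}}\leq\frac{C_\ell}{(K+t)^2}.
\end{equation}
Here and below, $C_\ell$ may depend on $\chi$ but not on $K$ or $b$.

\section{Proof of main results}\label{sec:proof}
Let $Y=X-\Xh$ and $Z=(Y,Y')$. Under \eqref{eq:box}, the function $Z$ is odd and $|\pa_qZ|\lesssim1$. Integrating $\pa_q|Z|^3$ from $q=0$, we obtain
\begin{equation}\label{eq:interp}
\|Z\|_{L^\infty}\lesssim\min\big\{1,\|Z\|^{2/3}\big\}.
\end{equation}

\subsection{The perturbed dynamics}
Let $\nh(x,t)=e^{\phih(x,t)}$, and let $G(x,x')$ be the periodic Green's function of $1-\pa_x\nh^{-1}\pa_x$. It is symmetric and Lipschitz. Define
\[
\K Y(q)=\int_{\T_L}G\big(\Xh(q),\Xh(r)\big)Y(r)\,\dd r,\qquad \widehat d=\tfrac12\pa_x\nh(\Xh).
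\]
The operator $\K=\K(t)$ is symmetric and preserves oddness. It is bounded from $L^1$ to $L^\infty$ and from $L^2$ to $H^2$. By duality, it is also bounded from $H^{-2}$ to $L^2$.

\begin{lemma}\label{lem:exp}
Under \eqref{eq:box}, we have
\begin{gather}
Y''+\ch\,Y+\widehat d\,Y^2-\K Y=R,\qquad |R|\lesssim|Y|^3+\|Y\|\,|Y|+\|Y\|^2,\label{eq:Y}\\
H-\widehat H=\alpha(Z)+O(\|Z\|^2).\label{eq:energy}
\end{gather}
\end{lemma}

\begin{proof}
Fix a time, and consider the periodic functions of $x$
\[
N=X^{-1}-\Xh^{-1},\qquad \psi=\phi-\phih,\qquad D=Q-\widehat Q.
\]
Since $N(X(q))=\Xh^{-1}(\Xh(q))-\Xh^{-1}(X(q))$, we have $|N(X(q))|\lesssim|Y(q)|$. As $\dd x=s\,\dd q$ and $s\leq5$, this gives $\|N\|\lesssim\|Y\|$. Testing $-\pa_x^2\psi+e^\phi-e^{\phih}=\pa_xN$ with $\psi$ and using \eqref{eq:cpm}, we obtain
\begin{equation}\label{eq:psi}
\|\psi\|_{L^\infty}\lesssim\|\psi\|_{H^1}\lesssim\|Y\|.
\end{equation}

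By \eqref{eq:X}, $\pa_x\psi=D-N$. Also $\pa_xD=\nh(\psi+f)$, where $f=e^\psi-1-\psi=O(\|Y\|^2)$. Hence
\[
D-\pa_x(\nh^{-1}\pa_xD)=N-\pa_xf.
\]
For a periodic Lipschitz function $g$, Fubini's theorem gives
\[
\int_0^LgN\,\dd x=-\int_0^L\!\!\int_{\Xh(q)}^{X(q)}g\,\dd x\,\dd q
=-\int_0^Lg(\Xh)\,Y\,\dd q+O\big(\|\pa_xg\|_{L^\infty}\|Y\|^2\big).
\]
Taking $g=G(x,\cdot)$, we find $D(\Xh)=-\K Y+O(\|Y\|^2)$. By \eqref{eq:psi}, $|D(X)-D(\Xh)|\lesssim\|Y\|\,|Y|$. Finally, \eqref{eq:X} yields
\[
Y''=-\big[\widehat Q(\Xh+Y)-\widehat Q(\Xh)\big]-D(X),
\]
and a Taylor expansion of $\widehat Q$ proves \eqref{eq:Y}.

The kinetic energies differ by $\int(\Xh'Y'+\frac12Y'^2)\,\dd q$. By the Poisson equation, the potential energies differ by
\[
\int\phih\,(\rho-\widehat\rho)\,\dd x+\int\Big(\tfrac12(\pa_x\psi)^2+\nh\big((\psi-1)e^\psi+1\big)\Big)\dd x.
\]
The first integral equals $\int(\phih(X)-\phih(\Xh))\,\dd q=-\int\Xh''Y\,\dd q+O(\|Y\|^2)$. The second is $O(\|Y\|^2)$ by \eqref{eq:psi}. This proves \eqref{eq:energy}.
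\end{proof}

Write the localized and the full linearized operators as
\[
\A_0(Y,V)=(V,\,-\ch\,Y),\qquad \A(Y,V)=(V,\,-\ch\,Y+\K Y).
\]
The term $\widehat d\,Y^2$ in \eqref{eq:Y} is not of size $\|Y\|^2$ in $L^2$. We remove it label by label.

\begin{lemma}\label{lem:nf}
Under \eqref{eq:box}, there is an odd function $\Zt$ with $|\Zt-Z|\lesssim|Z|^2$ such that
\[
\Zt'=\A\Zt+\mathcal R,\qquad \|\mathcal R\|\lesssim\|Z\|^2 .
\]
\end{lemma}

\begin{proof}
For each $q$, we look for a quadratic map $B(q,t;\cdot):\R^2\to\R^2$, periodic in $t$, with
\[
\pa_tB(Z)+\nabla B(Z)\,\A_0Z-\A_0B(Z)=(0,\widehat d\,Y^2)\qquad\text{for all }Z=(Y,V)\in\R^2.
\]
This is a linear periodic system of ordinary differential equations for the six coefficients of $B$. Its Floquet multipliers are $e^{\pm i\Omega T_0}$ and $e^{\pm3i\Omega T_0}$. By \eqref{eq:floq}, none of them equals one. So there is a unique periodic solution, and its coefficients are bounded. They are odd in $q$, because $\ch$ is even and $\widehat d$ is odd.

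Set $\Zt=Z+B(Z)$, and let $B_1$ be the first component of $B$. From \eqref{eq:Y},
\[
\mathcal R=\big(0,\,R-\K B_1(Z)\big)+\nabla B(Z)\big(0,\,\K Y-\widehat d\,Y^2+R\big).
\]
Therefore $|\mathcal R|\lesssim|Z|^3+\|Z\|\,|Z|+\|Z\|^2$. By \eqref{eq:interp}, the $L^2$ norm of $|Z|^3$ is $O(\|Z\|^2)$.
\end{proof}

\subsection{Comparison principle}
The linearized flow can grow in only one direction, and this growth is driven by $\alpha$. The following estimate is proved in Section \ref{sec:aux}.

\begin{proposition}[Linear stability]\label{prop:lin}
If $a$ is small, then every odd solution of $W'=\A W+F$ satisfies
\[
\|W(t)\|\lesssim\|W(0)\|+\int_0^t\big(\|F\|+|\alpha(W)|\big)\,\dd\tau,\qquad t\geq0.
\]
\end{proposition}

We can now compare the true solution with the solution of the localized system.

\begin{proposition}[Comparison principle]\label{prop:CP}
Let $\Lambda\geq1$ and $\delta\in(0,1)$. One can choose $\ell$ and $K$ so that the following holds for all small $b$. If $T_*>\Lambda/b+T_c$, then
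\begin{equation}\label{eq:CP}
\|Z(t)-b\Zl(t)\|\leq\delta\,b\sqrt\ell,\qquad 0\leq t\leq\Lambda/b .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:box}, the bound \eqref{eq:box} holds on $[0,\Lambda/b]$. Let $[0,t_1]\subset[0,\Lambda/b]$ be an interval on which $\|Z-b\Zl\|\leq b\sqrt\ell$. On this interval $\|Z\|\lesssim b\sqrt\ell$, by \eqref{eq:decay}.

The function $W=\Zt-b\Zl$ satisfies
\[
W'=\A W+F,\qquad F=\mathcal R+b\,(0,\K\Yl),\qquad \|W(0)\|\lesssim b^2 .
\]
Lemma \ref{lem:nf} and \eqref{eq:decay} give
\[
\|F\|\lesssim b^2\ell+C_\ell\,b\,(K+t)^{-2}.
\]
Both $H$ and $\widehat H$ are conserved. Hence \eqref{eq:energy} and \eqref{eq:alpha0} imply $|\alpha(Z)|\lesssim b^2\ell$. Since $e$ is smooth, we also have $|\alpha(\Zt-Z)|\lesssim\|Z\|^2$ and $|\alpha(\Zl)|\leq C_\ell(K+t)^{-2}$. So $|\alpha(W)|$ obeys the same bound as $\|F\|$.

We apply Proposition \ref{prop:lin}, and use $\|\Zt-Z\|\lesssim\|Z\|^{5/3}$ from \eqref{eq:interp}. On $[0,t_1]$ we obtain
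\[
\|Z-b\Zl\|\lesssim b\Big(\Lambda\ell+\frac{C_\ell}K+b^{2/3}\Big).
\]
Choose first $\ell$ small, then $K$ large, and then $b$ small, so that the resulting bound is at most $\delta b\sqrt\ell$. This improves the assumption on $[0,t_1]$. As $Z=b\Zl$ at $t=0$, continuity gives \eqref{eq:CP} on the whole interval.
\end{proof}

\subsection{Finite-time singularity formation}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
Let $T=\Lambda/b$, and suppose that $T_*>T+T_c$. At time $T$, define
\[
\mathcal I(Z)=\int_I\chi\,e^{-i(\vartheta+Kq)}\big(\bar y\,Y'-\bar y'\,Y\big)\,\dd q .
\]
We estimate this quantity in two ways.

\noindent\textbf{Step 1:} By \eqref{eq:floq} and \eqref{eq:packet}, $\mathcal I(\Zl)=i\int\chi^2$. Also $|\mathcal I(W)|\lesssim\sqrt\ell\,\|W\|$ for every $W$. Fix $\delta$ small, depending only on the standing wave. Then \eqref{eq:CP} gives
\begin{equation}\label{eq:lower}
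|\mathcal I(Z)|\geq\tfrac14\,b\ell .
\end{equation}

\noindent\textbf{Step 2:} We can write $\mathcal I(Z)=\int_Ie^{-i\Psi}g\,\dd q$, where
\[
g=\chi\big(\bar p\,Y'-(\bar p'-i\Omega\bar p)\,Y\big).
\]
The Lipschitz bound \eqref{eq:box} gives $|\pa_qg|\lesssim1+C_\ell|Z|$. On $I$ we have $\pa_q\Psi\geq\lambda T$ and $|\pa_q^2\Psi|\lesssim T$. One integration by parts yields
\begin{equation}\label{eq:upper}
|\mathcal I(Z)|\lesssim\frac1T\big(\ell+C_\ell\|Z\|\big)\lesssim\frac b\Lambda\big(\ell+C_\ell\,b\big).
\end{equation}

The implicit constant in \eqref{eq:upper} depends only on the standing wave. Fix $\Lambda$ much larger than this constant, and then take $\ell$ and $K$ from Proposition \ref{prop:CP}. For all small $b$, the bounds \eqref{eq:lower} and \eqref{eq:upper} contradict each other. Hence $T_*\leq\Lambda/b+T_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $j$ with $L/j\leq\pi$, and apply Theorem \ref{thm:wave} with period $L/j$. Take $a$ so small that the initial value of the standing wave is within $\varepsilon/2$ of the equilibrium in $H^m(\T_L)\times H^{m+1}(\T_L)$. The perturbed data satisfy \eqref{A1} and \eqref{A2}, and they converge to this initial value in $C^\infty$ as $b\to0$. For small $b$ they have all the required properties. The density blows up by Theorem \ref{thm:LWP}.
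\end{proof}

\section{Auxiliary analysis of the standing waves}\label{sec:aux}
In this section $a$ is a small parameter, and the constants in $O(\cdot)$ and $o(\cdot)$ do not depend on it.

\subsection{Existence and local frequency}
\begin{proof}[Proof of Proposition \ref{prop:wave}]
\textbf{Step 1: Existence.} Put $\theta=\omega t$ and $s=1+z$. We seek zeros of
\[
\mathcal F(\omega,z)=\omega^2\pa_\theta^2z+c[1+z]\,(1+z)-1.
\]
This is a smooth map from a neighborhood of zero in $H^2_\theta H^m_q$ to $L^2_\theta H^m_q$. In both spaces, functions are $2\pi$-periodic in $\theta$, even in both variables, and of mean zero in $q$. The mean is preserved because of \eqref{eq:PB}.

Linearizing \eqref{eq:PB} at $s=1$ gives $\phi=-(1-\pa_q^2)^{-1}z$. So $D_z\mathcal F(\omega,0)$ acts on $\cos(n\theta)\cos(j\kappa q)$ as multiplication by $\omega_j^2-n^2\omega^2$. At $\omega=\omega_1$, this number vanishes for $n=j=1$. By \eqref{eq:freq}, in all other cases its modulus is at least a constant times $1+n^2$.

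Thus the kernel is spanned by $z_1=\cos\theta\cos(\kappa q)$, and the range has codimension one. Moreover, $\pa_\omega D_z\mathcal F\,z_1=-2\omega_1z_1$ is not in the range. These are the hypotheses of the Crandall-Rabinowitz theorem \cite{CR}, which provides a curve of zeros $(\omega_1+O(a),\,az_1+O(a^2))$. The map $\Xh=\int_0^q\sh$ then solves \eqref{eq:X}. With $\beta=1-\omega_1^2=(1+\kappa^2)^{-1}$, we have along the paths
\begin{equation}\label{eq:first}
\phih=-a\beta\cos(\kappa q)\cos(\omega t)+O(a^2),\qquad
\Xh'=-\frac{a\omega_1}\kappa\sin(\kappa q)\sin(\omega t)+O(a^2).
\end{equation}

\noindent\textbf{Step 2: Floquet solutions and smoothness.} At $a=0$, the multipliers of \eqref{Sloc} are $e^{\pm2\pi i/\omega_1}$. They are not real, since $1<1/\omega_1\leq\sqrt5/2$. For small $a$, they remain simple and on the unit circle. This gives $y$, with $\Omega=1+O(a)$ and the properties \eqref{eq:floq}.

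Since one is not a multiplier, $\sh(q,\cdot)$ is the unique periodic solution of $s''+\ch s=1$. So if $\ch$ is in $H^j_q$, then so is $\sh$, and \eqref{eq:PB} puts $\ch$ in $H^{j+1}_q$. By induction, $\sh$, $\ch$, $p$ and $\Omega$ are smooth.

\noindent\textbf{Step 3: The frequency is not constant.} Let $\langle\cdot\rangle$ denote the time average at fixed $q$. Rescale $p$ so that $p=1+\sum_{n\neq0}p_ne^{in\omega t}$. From \eqref{Sloc} and \eqref{eq:first},
\[
p_{\pm1}=-\frac{a\beta\cos(\kappa q)}{2\big((1\pm\omega_1)^2-1\big)}+O(a^2),
\]
and the remaining modes contribute $O(a^2)$ to $p$. The zeroth Fourier mode of \eqref{Sloc} then reads
\begin{equation}\label{eq:Om}
\Omega^2=\langle\ch\rangle-\frac{a^2\beta^2\cos^2(\kappa q)}{2(3+\beta)}+O(a^3).
\end{equation}
To compute $\langle\ch\rangle$, we average the identity $\pa_q\phih=-\sh\,\Xh''$ and integrate by parts in time:
\[
\pa_q\langle\phih\rangle=\langle\sh'\,\Xh'\rangle=\tfrac12\pa_q\langle(\Xh')^2\rangle .
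\]
Using \eqref{eq:first} and $\omega_1^2/\kappa^2=\beta$, we obtain, with a constant $C_a$ independent of $q$,
\[
\langle\ch\rangle=1+\langle\phih\rangle+\tfrac12\langle\phih^2\rangle+O(a^3)
=C_a+\frac{a^2}4\big(\beta\sin^2(\kappa q)+\beta^2\cos^2(\kappa q)\big)+O(a^3).
\]
Together with \eqref{eq:Om}, this gives
\[
\Omega(L/4)^2-\Omega(0)^2=a^2\Big(\frac{\beta(1-\beta)}4+\frac{\beta^2}{2(3+\beta)}\Big)+O(a^3)>0.
\]
Hence $\pa_q\Omega$ has a positive lower bound on some subinterval of $(0,L/4)$.
\end{proof}

\subsection{Linear stability}
\begin{proof}[Proof of Proposition \ref{prop:lin}]
Let $\mathcal H$ be the space of pairs of odd $L^2$ functions, and let $U$ be the time-$T_0$ map of $W'=\A W$ on $\mathcal H$. Since $\K$ is symmetric, this flow preserves $\sigma$. Applying \eqref{eq:Y} to the time translates of $\Xh$ shows that $e(t)$ is a periodic solution. So $U$ fixes $e_0=e(0)\neq0$.

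\noindent\textbf{Step 1: The limit $a=0$.} As $a\to0$, $U$ converges in operator norm to a map $U_0$. It rotates the mode $\sin(j\kappa q)$ through the angle $\theta_j=2\pi\omega_j/\omega_1$. On this mode,
\[
-\sigma(W,U_0W)=\sin\theta_j\,\big(\omega_j\|Y\|^2+\omega_j^{-1}\|V\|^2\big),\qquad W=(Y,V).
\]
For $j=1$, the map $U_0$ is the identity. By \eqref{eq:freq}, the numbers $\theta_j-2\pi$ with $j\geq2$ lie in a compact subset of $(0,\pi)$. So on the closed span of these modes, the form $-\sigma(W,U_0W)$ is coercive, and the spectrum of $U_0$ stays away from one.

\noindent\textbf{Step 2: Small $a$.} The Riesz projection around one gives a $U$-invariant splitting $\mathcal H=\mathcal H_1\oplus\mathcal H_2$, close to that of $U_0$, with $\dim\mathcal H_1=2$ and $e_0\in\mathcal H_1$. The form $-\sigma(W,UW)$ is invariant under $U$, and it is still coercive on $\mathcal H_2$. Hence the powers of $U$ are uniformly bounded on $\mathcal H_2$.

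We have $\sigma(e_0,(U-1)W)=0$ for every $W$. Since $U-1$ is invertible on $\mathcal H_2$, the functional $\sigma(e_0,\cdot)$ vanishes there. On the plane $\mathcal H_1$ the form $\sigma$ is nondegenerate, so $(U-1)W$ is a multiple of $e_0$, and it vanishes for $W=e_0$. Consequently, for some $\mu\in\R$,
\[
UW=\widetilde UW+\mu\,\sigma(e_0,W)\,e_0 ,
\]
where $\widetilde U$ is the identity on $\mathcal H_1$ and equals $U$ on $\mathcal H_2$. The powers of $\widetilde U$ are uniformly bounded.

\noindent\textbf{Step 3: The estimate.} Now fix $a$. Let $W_n=W(nT_0)$ and $J_n=[nT_0,(n+1)T_0]$. Duhamel's formula gives
\[
W_{n+1}=\widetilde UW_n+\mu\,\alpha(W_n)\,e_0+f_n,\qquad \|f_n\|\lesssim\int_{J_n}\|F\|\,\dd\tau .
\]
Since $\alpha(W)'=\sigma(e,F)$, we also have $|\alpha(W_n)|\lesssim\int_{J_n}(|\alpha(W)|+\|F\|)\,\dd\tau$. Summing over $n$ proves the estimate at the times $nT_0$. Gr\"onwall's inequality over one period covers the remaining times.
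\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Debye length and mean density}
A general Debye length and a general constant equilibrium density are reduced to \eqref{eq:EP} by scaling, which only changes the period. Theorem \ref{thm:main} therefore holds for all values of these parameters.

\subsection{Multi-dimensions}
Solutions of \eqref{eq:EP} are planar solutions of the cold ion system on a rectangular torus of any dimension. So in every dimension there are arbitrarily small, smooth, irrotational periodic data whose solutions blow up.

\subsection{Spatial domain and generic data}
The proof needs a standing wave that persists for a time of order $1/b$. It does not apply to data that are small in $H^m(\R)$, and we make no claim about that problem. Nor do we claim that blowup is generic on $\T_L$. The standing waves themselves are small global solutions.

\appendix
\section{Local well-posedness and regularity criterion}\label{sec:LWP}

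\begin{proof}[Proof of Theorem \ref{thm:LWP}]
Let $m\geq1$ and let $s\in H^m(\T_L)$ be positive. Equation \eqref{eq:PB} is the Euler-Lagrange equation of the strictly convex, coercive functional
\[
\int_{\T_L}\Big(\frac{(\pa_q\phi)^2}{2s}+se^\phi-\phi\Big)\dd q .
\]
It has a unique solution $\phi\in H^{m+1}$, which depends smoothly on $s$ by the implicit function theorem. Thus \eqref{S} is an ordinary differential equation on an open subset of $H^m\times H^m$. Since $\int(1-cs)\,\dd q=0$, the relations $\int w\,\dd q=0$ and $\int s\,\dd q=L$ are preserved. The flow map is recovered from $\pa_qX=s$ and $X''=E$, where $E=-s^{-1}\pa_q\phi$. This gives local existence and uniqueness, and uniqueness gives the preservation of \eqref{A2}.

By \eqref{eq:cpm} and the linearity of \eqref{S}, the pair $(w,s)$ is bounded on bounded time intervals. The field $E$ vanishes somewhere, and
\[
\pa_qE=1-cs,\qquad \pa_qc=-csE .
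\]
So a bound on $s$ in $H^{j-1}\cap L^\infty$ gives a bound on $c$ in $H^j$. By \eqref{S}, this gives a bound on $(w,s)$ in $H^j$. By induction, all Sobolev norms are bounded on bounded time intervals. If $T_*<\infty$, then $(w,s)$ converges in $C^\infty$ as $t\to T_*^-$, and the solution can be continued unless $\min s\to0$. Since $\rho=1/s$, the proof is complete.
\end{proof}

\end{document}
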